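# The Syntactic Shapes on Which Classical and Intuitionistic Provability Coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shape of a first-order sequent is what remains when its atomic formulas are erased. We determine exactly the shapes on which classical provability implies intuitionistic provability over every Horn theory. This refines the classifications of Orevkov and Nadathur, which record which signed connectives occur but not how they are nested. Our criterion is explicit, can be tested in linear time, and yields a largest grammar of such shapes. We also give an exact criterion for definite Horn theories. For pure logic, with no background theory, we prove that the corresponding set of shapes is regular, but we do not exhibit its automaton.

## 1 Introduction

This paper asks which syntactic restrictions make a classically provable sequent intuitionistically provable. Nadathur [9, Theorems 5–9] found four sets of inference rules whose absence suffices, and proved the list complete among conditions of that kind. Orevkov [11], taking negation as primitive, had obtained a similar list of seven classes. These classes have since received new proofs and extensions to axiomatic theories [10, 2].

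As Nadathur points out, such a classification ignores how the rules interact. Leivant [8] and Ishihara [6] defined classes of formulas that are sensitive to nesting (see also [12]), but these give sufficient conditions only. We know of no earlier necessary and sufficient condition at this level.

We keep all of a sequent except its atomic formulas, and call the result its shape. A shape is *safe* if classical and intuitionistic provability agree on all its instances over every Horn theory. A Horn background is present whenever one assumes equality axioms, equations or a Prolog program. Our main result characterizes the safe shapes. They include Nadathur's four classes and many shapes outside all seven of Orevkov's. No larger class can be obtained without inspecting atomic formulas or restricting the Horn assumptions.

We then consider restricted backgrounds. For definite Horn theories we again obtain an explicit criterion, which covers all seven of Orevkov's classes. For any other fixed class of theories, including the empty theory alone, we show that finitely many forbidden patterns decide the question. This last proof does not produce the patterns.

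## 2 Logical preliminaries

We use first-order logic with $\top,\bot,\neg,\land,\lor,\supset,\forall,\exists$ and an unlimited supply of predicate and function symbols. The formula $\neg A$ means $A\supset\bot$, but $\neg$ is kept as a separate symbol. Classical and intuitionistic provability are written $\vdash_C$ and $\vdash_I$. We use cut elimination and Kripke completeness freely. A *Horn theory* is a set of sentences $\forall\vec x\,(P_1\land\dots\land P_n\supset Q)$, where $n\ge0$, the $P_i$ are atomic, and $Q$ is atomic or $\bot$. It is *definite* if no $Q$ is $\bot$.

A *shape* is a tree built from the *hole* $\Box$ by $\neg,\land,\lor,\supset,\forall,\exists$. An *instance* is a sentence obtained by giving the quantifiers variables and filling the holes, independently, with atomic formulas, $\top$ or $\bot$. We identify the sequent $\Gamma\longrightarrow C$ with $\bigwedge\Gamma\supset C$, or with $C$ if $\Gamma$ is empty. A sequent with empty succedent is identified with $\neg\bigwedge\Gamma$.

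A shape is *safe over* a theory $T$ if $T\vdash_C A$ implies $T\vdash_I A$ for all its instances $A$. It is *safe* if it is safe over every Horn theory. Allowing only atomic fillers gives the same safe shapes, since Horn axioms can make new atoms behave as $\top$ and $\bot$.

To *prune* a shape to a nonempty set of holes, delete the maximal subtrees containing none of them. A binary node that loses a child is replaced by the other child, except that $A\supset B$ becomes $\neg A$ when $B$ is lost. Any subtree can be filled so as to be equivalent to either constant. Hence every instance of a pruning is intuitionistically equivalent to an instance of the original shape, and pruning preserves safety. Conversely, eliminating constants turns any instance into $\top$, $\bot$, or an instance of a pruning with atomic fillers.

We identify a node with its subtree, and with the corresponding subformula of an instance. Thus every node contains itself. The root is positive, and polarity reverses on passing to the child of $\neg$ or the antecedent of $\supset$. A node is *strictly positive in* $X$ if it is reached from $X$ without a reversal. Negative holes are called *heads* and positive holes *queries*.

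The *content* $|X|$ of a node is $X$ if the node is negative and $\neg X$ if it is positive. We use Smullyan's four types [14]:

| Type | Positive | Negative | Classical meaning of the content |
|---|---|---|---|
| $\alpha$ | $\lor,\ \supset$ | $\land$ | conjunction of the children's contents |
| $\beta$ | $\land$ | $\lor,\ \supset$ | disjunction of the children's contents |
| $\gamma$ | $\exists$ | $\forall$ | universal quantification of the child's content |
| $\delta$ | $\forall$ | $\exists$ | existential quantification of the child's content |

The content of a negation is classically that of its child. By inspection:

$(*)$ *In every case, the stated combination of the children's contents implies the content of the node intuitionistically.*

We need the following part of the known classification.

**Theorem 1** ([11]; [9, Theorems 5 and 6]). *Count the members of $\Gamma$ as negative and $C$ as positive. Suppose these formulas contain no positive $\supset$ or $\neg$, and contain either no negative $\lor$ or no positive $\forall$. Then $\Gamma\vdash_C C$ implies $\Gamma\vdash_I C$.*

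## 3 A condition on shapes

Our condition is suggested by three sequents that are provable only classically:

$$\neg\neg p\longrightarrow p,\qquad \neg\neg\exists y\,r(y)\longrightarrow\exists y\,\neg\neg r(y),\qquad \neg\neg(b\lor c)\longrightarrow\neg\neg b\lor\neg\neg c.$$

In a Kripke model the hypothesis supplies a fact, a witness or a decision only at later worlds, while the goal needs it at once. We give these three resources weights 1, 2, 3, and the three goals ranks 1, 2, 3.

**Slices and weights.** A node is *repeated* if it lies strictly below a $\gamma$-node. A *split* is a $\beta$-node both of whose children contain heads. A *slice* is a set of nodes obtained by descending from the root, keeping one child at each unrepeated $\beta$-node and all children elsewhere. Properties such as containing a head always refer to the whole shape.

In a slice $\sigma$, a head has *weight* 1, a $\delta$-node containing a head has weight 2, a split has weight 3, and other nodes have weight 0. There is one exception: if $\sigma$ has a repeated split, then every $\delta$-node has weight 3.

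**Ends and ranks.** An edge is *direct* if it leads from a positive $\land$ or $\forall$ to a child, or from a positive $\supset$ to its consequent. An *end* is a hole, $\lor$ or $\exists$ reached by zero or more direct edges from the root or from a positive $\forall$. The topmost such starting node is its *base*. The antecedents of the implications on the path from the base to the end are its *premises*.

A positive head-free node has *rank* 1 if some hole is strictly positive in it. Otherwise it has rank 2 if some $\exists$ is strictly positive in it, and rank 3 if none is.

**Cascades.** Fix an end $E$ in a slice $\sigma$. A node is *exposed* if it is repeated, lies in $E$, or lies in a premise of $E$. A *delay* is an exposed node that is either positive or an implication with a head in its antecedent. A *guard* is an exposed negative implication with head-free antecedent.

A *cascade* for $E$ is a sequence $v_0,\dots,v_k$ of nodes of positive weight in $\sigma$ such that:

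1. $v_0$ lies in a delay;
2. for $i\ge1$, the node $v_i$ lies in the consequent of a guard $u_i$ whose antecedent has rank at most the weight of $v_{i-1}$;
3. if this $u_i$ is unrepeated, it contains none of $v_0,\dots,v_{i-1}$.

The weight of the cascade is the weight of $v_k$.

A shape is *good* if, for every slice $\sigma$ and every end $E$ in $\sigma$:

- **(G1)** $E$ is head-free;
- **(G2)** every cascade for $E$ has weight less than the rank of $E$;
- **(G3)** if $\sigma$ has a repeated split, then $E$ is its only end.

**Theorem 2.** *A shape is safe if and only if it is good.*

The two directions are Theorems 6 and 8 below. The following pairs illustrate the dependence on nesting. None of the good shapes shown lies in one of Orevkov's classes.

| Good | Not good |
|---|---|
| $(\forall\Box)\supset\forall(\Box\lor\Box)\longrightarrow\exists(\Box\lor\Box)$ | $\forall((\forall\Box)\supset(\Box\lor\Box))\longrightarrow\exists(\Box\lor\Box)$ |
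| $\forall(\Box\lor\Box),\ \neg\neg\Box\longrightarrow\neg\neg\Box\lor\neg\neg\Box$ | $\forall(\Box\supset(\Box\lor\Box)),\ \neg\neg\Box\longrightarrow\neg\neg\Box\lor\neg\neg\Box$ |
| $\neg\forall(\Box\supset\Box),\ \neg\forall(\Box\supset\Box)\longrightarrow$ | $\forall\neg\forall(\Box\supset\Box)\longrightarrow$ |

## 4 Sufficiency of the condition

We treat two special situations and then reduce every good shape to them.

### 4.1 Products of Kripke models

In the product of two Kripke models, worlds, order, domains and functions are taken coordinatewise. An atom is forced when it is forced in both factors. The next lemma is a Kripke version of Horn's preservation theorem [5]; a modal analogue appears in [1]. Classical structures are included as one-world models.

**Lemma 3.** *The following hold at every world and assignment of the product.*

1. *Let $X$ be head-free. If $X$ is positive and forced in the product, it is forced in both factors. If $X$ is negative and forced in some factor, it is forced in the product.*
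2. *Let $X$ contain no split. If $X$ is positive and forced in the product, it is forced in some factor. If $X$ is negative and forced in both factors, it is forced in the product.*

**Proof.** Each part is an induction on $X$. In part 1, a world or element of one factor is paired with the current world or an arbitrary element of the other. In part 2, witnesses from both factors are paired at a negative $\exists$, and counterexamples from both factors are paired at a positive $\neg$, $\supset$ or $\forall$.

The only other cases needing comment are the $\beta$-nodes in part 2. There we apply part 1 to a head-free child.

- For positive $A\land B$ with $A$ head-free, both factors force $A$ and one forces $B$.
- For negative $A\lor B$ with $A$ head-free, either some factor forces $A$ or both force $B$.
- For negative $A\supset B$, consider a later world of the product forcing $A$. If $A$ is head-free, both factors force $A$ and hence $B$. If $B$ is head-free, some factor forces $A$ and hence $B$. In either case the product forces $B$. ∎

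**Lemma 4.**

1. *Let $\Pi\longrightarrow B$ contain no split. Suppose no hole or $\exists$ is strictly positive in $B$, and every strictly positive $\lor$ in $B$ is head-free. Then $\Pi\vdash_I\neg\neg B$ implies $\Pi\vdash_I B$.*
2. *A sequent with empty succedent is safe if it has no ends. It is also safe if it has no splits and all its ends are head-free of rank 3.*

**Proof.** For part 1 we show, by induction on $B$, that $\Pi\nvdash_I B$ makes $\Pi,\neg B$ intuitionistically consistent. This is immediate for a negation. For $\supset$, $\land$ and $\forall$, pass to an unprovable upper sequent of the right rule. For $B_1\lor B_2$, the induction hypothesis gives models of $\Pi,\neg B_1$ and of $\Pi,\neg B_2$. Their product forces $\Pi,\neg B_1,\neg B_2$ by Lemma 3.

For part 2 we follow the usual proof of the Glivenko–Kuroda theorem [7]. Put the Horn axioms used into the antecedent, which adds no splits or ends. By induction on a cut-free classical proof, each of its sequents $\Pi\longrightarrow\Sigma$ satisfies $\Pi,\neg\Sigma\vdash_I\bot$. Every rule except $\forall$-R preserves this property directly.

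For $\forall$-R we must pass from $\Pi,\neg\Sigma\vdash_I\neg\neg B(c)$ to $\Pi,\neg\Sigma\vdash_I B(c)$. If there are no ends, $B$ is built from negations by $\land$, $\forall$ and implications with arbitrary antecedents, so $\neg\neg B\vdash_I B$. Under the other hypothesis, part 1 applies. ∎

### 4.2 Cascades of weight one

Let $\Gamma\longrightarrow E$ be good, with $E$ an end. Call a member of $\Gamma$ *late* if it has no split and each of its nodes of positive weight is the last node of a cascade for $E$ in some slice. Call the sequent *reduced* if every member of $\Gamma$ is a hole, has the form $\forall A$, or is late. All splits of a reduced sequent are repeated and belong to every slice, so weights do not depend on the slice.

The next proof substitutes $jP$ for each atom $P$, for a suitable operator $j$. Translations of this general kind are standard [8, 6, 3].

**Lemma 5.** *A reduced sequent $\Gamma\longrightarrow E$ in which all cascades for $E$ have weight 1 is safe.*

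**Proof.** Call a node a *choice* if its weight is at least 2, and *passive* if it contains no node of positive weight. No choice lies in a late member of $\Gamma$ or in a delay for $E$. In particular, $E$ is passive.

Take an instance with $T,\Gamma\vdash_C E$, where $T$ is Horn. Suppose a world $w$ forces $T$ and $\Gamma$ but not $E$. Let $\Theta$ consist of the members of $\Gamma$ that are holes or have the form $\forall A$.

*Decomposing the remaining members.* Descend through them, maintaining $w\Vdash\neg\neg|X|$ at the current node $X$, and collect two sets of nodes $\Lambda$ and $\Delta$. If $X$ is passive, put it in $\Delta$. Otherwise:

- If $X$ is a head or a $\gamma$-node, put it in $\Lambda$.
- If $X$ is a negation or an $\alpha$-node, continue with all its children.
- If $X$ is a $\beta$-node, it has a passive child $N$. If $w\nVdash\neg|N|$, put $N$ in $\Delta$. If $w\Vdash\neg|N|$, continue with the other child.

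A non-passive $\delta$-node would be a choice, so none is met.

Now $w$ forces $\neg\neg|X|$ for $X\in\Lambda$ and does not force $\neg|N|$ for $N\in\Delta$. Classically, the contents of $\Theta,\Lambda,\Delta$ imply $\Gamma$. Call a node *retained* if it lies in $E$ or in a member of one of these three sets. Every retained node belongs to a slice containing all the nodes of $\Theta$ and $\Lambda$.

*The operator.* There are two cases.

- **(A)** Some head in $\Theta$ or $\Lambda$ lies in a repeated positive node. Put $jA=\neg\neg A$. That head is a cascade for every retained end, so all retained ends have rank at least 2.
- **(B)** Otherwise put $jA=(\bigwedge_{X\in\Lambda}|X|)\supset A$, which is read as $A$ if $\Lambda$ is empty.

From now on, implications are asserted at $w$ for all values of their free variables. In both cases

$$A\supset jA,\qquad j(A\supset B)\supset(jA\supset jB),\qquad jjA\supset jA,\qquad jA\supset\neg\neg A.$$

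Unless $j$ is the identity, some head in $\Theta$ or $\Lambda$ is the last node of a cascade for $E$. Guards in $\Theta$ are repeated and lie in every slice. The hypothesis and (G2) therefore give:

$(\dagger)$ *Unless $j$ is the identity, $E$ has rank at least 2, and so does the antecedent of every guard in $\Theta$ whose consequent contains a choice.*

*A normal form.* For passive $N$, let $N^\circ$ be the negation normal form of $\neg|N|$. It contains neither $\neg$ nor $\supset$, because all holes of $N$ are queries. Induction gives $N^\circ\vdash_I\neg|N|$, and $N^\circ\vdash_I N$ when $N$ is positive.

Define $X^\flat$, classically equivalent to $|X|$, as follows. If $X$ is passive, $X^\flat$ is $X^\circ\supset\bot$. Otherwise:

- A head is unchanged, and a negation is translated as its child.
- Nodes of types $\alpha,\gamma,\delta$ become $\land,\forall,\exists$ applied to the translated children.
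- A $\beta$-node with a passive child $N$ and other child $Y$ becomes $N^\circ\supset Y^\flat$.
- Any other $\beta$-node becomes the disjunction of the translated children.

Then

$$T,\ \Theta^\flat,\ \Lambda^\flat\ \vdash_C\ E^\circ\lor\bigvee_{N\in\Delta}N^\circ .$$

There is no positive $\supset$ or $\neg$ here. If the shape has no split, every non-passive node contains a head, so there is no negative $\lor$. If it has a split, passive nodes contain no $\delta$-nodes, so there is no positive $\forall$. Theorem 1 thus gives an intuitionistic proof.

Substitute $jP$ for every atom $P$ in this proof, and indicate the substitution by a superscript $j$. The listed properties of $j$ show that $w$ forces $T^j$. Three claims deal with the other formulas.

*Claim 1. For retained passive $N$ we have $N^{\circ j}\supset\neg|N|$. If $N$ is positive, then $N^{\circ j}\supset jN$. If moreover its rank is at least 2, then $N^{\circ j}\supset N$.*

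The third assertion follows from the first for proper subformulas. Indeed, no hole is strictly positive, the translation commutes with positive $\land,\lor,\forall,\exists$, and at positive nodes $(\neg A)^\circ=A^\circ$ and $(A\supset B)^\circ=A^\circ\lor B^\circ$.

In case (B), the contents of $\Lambda$ make $N^{\circ j}$ equivalent to $N^\circ$, which gives the first two assertions. In case (A), the second assertion is an instance of the first, which we prove by induction on $N$. Only a positive $\forall$ is not immediate. A hole strictly positive in it would give a retained end of rank 1. Hence its rank is at least 2, and the third assertion applies.

*Claim 2. If $X$ lies in $\Theta$ or $\Lambda$ and contains no choice, then $j|X|\supset X^{\flat j}$.*

The formula $X^{\flat j}$ is built from constants and formulas $jP$ by $\land$, $\forall$ and implications with arbitrary antecedents. Thus $j(X^{\flat j})\supset X^{\flat j}$, and it suffices to prove $|X|\supset X^{\flat j}$.

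We use induction. Heads are immediate, and passive nodes are covered by Claim 1. For $\neg$, $\alpha$ and $\gamma$ we need $|X|\supset j|Y|$ for each child $Y$. For $\beta$, with passive child $N$ and other child $Y$, we need $|X|\land N^{\circ j}\supset j|Y|$.

In case (A) these follow from Claim 1, Glivenko's propositional theorem and instantiation of the quantifier. In case (B), $X$ and its non-passive children are negative, since they contain heads. So $X$ is a conjunction, a universal formula, a disjunction of $N$ and $Y$, or $N\supset Y$. The last two cases use the first and second assertions of Claim 1, respectively.

*Claim 3. If $X$ lies in $\Theta$, then $|X|\supset X^{\flat j}$.*

We use induction, and by Claim 2 we may assume that $X$ contains a choice. No choice lies in a delay. Hence $X$ is a negative $\land,\lor,\forall,\exists$, or a guard $N\supset Y$ with $N$ passive and a choice in $Y$. The first four cases are immediate, using Claim 1 for a passive disjunct. For a guard, $(\dagger)$ and Claim 1 give $N^{\circ j}\supset N$, which suffices.

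By Claims 2 and 3, $w$ forces all the substituted assumptions. It therefore forces $E^{\circ j}$, or $N^{\circ j}$ for some $N\in\Delta$. By Claim 1 and $(\dagger)$, it forces $E$ or some such $\neg|N|$. This is a contradiction. ∎

### 4.3 The general case

**Theorem 6.** *Every good shape is safe.*

**Proof.** We use induction on the number of ends, and regard the shape as a sequent.

A *problem* $U\longrightarrow C$ is either the whole sequent, when its succedent is nonempty, or a hypothesis $\neg\forall\vec x\,(\bigwedge U\supset C)$ of a sequent with empty succedent. In the second case $\vec x$ is nonempty and the problem is called *boxed*. The list $U$ may be empty. Apply the following steps as long as possible.

1. If the succedent is empty, apply the classical tableau rule to a hypothesis $A\land B$, $A\lor B$, $A\supset B$, the negation of one of these, $\neg\neg A$ or $\exists A$.
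2. In a problem whose conclusion is not an end, apply the right rule for that conclusion. A boxed problem $U\longrightarrow\neg A$ is replaced by the hypotheses $U,A$, with fresh constants for $\vec x$.
3. In a problem whose conclusion is an end, apply the left rule to a member of $U$ of the form $A\land B$, $A\lor B$ or $\exists A$.
4. Consider a problem $U,G\supset D\longrightarrow E$ with $E$ an end and $G$ head-free. Replace it by $U,D\longrightarrow E$ and by $U\longrightarrow G\lor E$, provided both resulting sequents are good.

A branching step produces two sequents, even when the problem is boxed. Eigenvariables of a boxed problem join its prefix. The process terminates, since branching steps delete holes and the other steps decompose a component. No step increases the number of ends.

Classical provability passes from an instance to the resulting instances, and intuitionistic provability passes back. In step 4, the conjunction of the new problems is classically equivalent to the old problem and implies it intuitionistically. For branching in a boxed problem we also use $\neg\neg B_1\land\neg\neg B_2\vdash_I\neg\neg(B_1\land B_2)$.

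Steps 1–3 preserve goodness, and the first result of step 4 is always good. Indeed, each new slice comes from an old one with the same ends and repeated splits. Every exposed node, apart from the conjunctions joining a list, was exposed before and has the same subtree. So no new cascade arises.

It remains to treat a good sequent to which no step applies. In each problem $U\longrightarrow E$, a member $L$ of $U$ other than a hole or a universal formula is a negation or an implication. We claim:

$(\ddagger)$ *Every node of $L$ belongs to a slice in which it has weight 0 or is the last node of a cascade for $E$.*

This is clear for nodes in a delay. What remains are the nodes of $D$ when $L$ is a guard $G\supset D$. Since step 4 is blocked, its second result is not good. It inherits all the conditions except (G2) for $G\lor E$, whose rank is the smaller of the ranks of $G$ and $E$.

A cascade violating that condition is also a cascade for $E$ in an old slice that chooses $G$, because $G$ and $E$ are delays there. Its weight is less than the rank of $E$, and hence is at least the rank of $G$. Its initial segments are cascades too, so all its nodes have weight 1 or 2. They therefore contain heads and lie outside $G\supset D$. Change the slice to pass through a given node of $D$. The weights in the cascade do not decrease, so that node can be appended if its weight is positive. This proves $(\ddagger)$.

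By $(\ddagger)$ and (G2), $L$ contains no split. Thus all splits of the sequent are repeated and lie in every slice. If the succedent is nonempty, the sequent is reduced. If it is empty, the hypotheses other than boxed problems have the forms $\Box$, $\neg\Box$, $\forall A$ and $\neg\exists A$. Let $T$ be a Horn theory. There are four cases.

*The sequent is $\Gamma\longrightarrow E$.* If $E$ has rank at most 2, Lemma 5 applies. It also applies if there is a split, since weight 2 then does not occur. Otherwise $E$ has rank 3 and there are no splits. The sequent $\Gamma,\neg E\longrightarrow$ is good and has fewer ends. So $T,\Gamma\vdash_C E$ gives $T,\Gamma\vdash_I\neg\neg E$, and Lemma 4(1) gives $T,\Gamma\vdash_I E$.

*There is exactly one boxed problem $U\longrightarrow E$.* Let $\Gamma$ be the other hypotheses. It suffices to treat $\Gamma,U\longrightarrow E$, with fresh constants for the prefix. The forms of the members of $\Gamma$ show that exposing them creates no new cascade. So this sequent is reduced and has the same number of ends, and the preceding case applies.

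*There are at least two boxed problems.* Choose two, $U_i\longrightarrow E_i$ for $i=1,2$. By (G3) there are no splits. Suppose the hypotheses are intuitionistically consistent with $T$. Replacing the $i$th problem by $U_i$, with fresh constants, preserves consistency and goodness and removes an end. By induction, the result has a classical model $M_i$ satisfying $T$.

By Lemma 3, $M_1\times M_2$ satisfies $T$ and the unchanged hypotheses. Pair a tuple satisfying $U_1$ in $M_1$ with a tuple satisfying $U_1$ and $\neg E_1$ in $M_2$. By the same lemma, the pair satisfies $U_1$ and $\neg E_1$. The second problem is symmetric. Thus the original hypotheses are classically consistent with $T$.

*The sequent is $\Gamma\longrightarrow$ with no boxed problem.* There is only one slice. If there are no ends, use Lemma 4(2). Otherwise the base of any end is a repeated positive $\forall$, hence a delay. A split would give it weight 3, so there are no splits. If all ends have rank 3, use Lemma 4(2) again.

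If some end has rank at most 2, all cascades formed with repeated delays and guards have weight 1. Then $\Gamma\longrightarrow\exists\neg\neg\Box$ is reduced and satisfies the hypothesis of Lemma 5. Fill its new hole with $\bot$. ∎

## 5 Necessity of the condition

We first show that, over Horn theories, one $\gamma$-node can do the work of several.

**Lemma 7.** *Replace a $\gamma$-node $QA$ in a safe shape by $m$ copies of $QQA$, joined by $\land$ if $Q=\forall$ and by $\lor$ if $Q=\exists$. The resulting shape is safe.*

**Proof.** Suppose an instance of the new shape follows classically from a Horn theory $T$ and fails in a Kripke model of $T$. Write its copies as $Qx\,Qy\,A_i$, with corresponding bound variables named alike.

Replace each domain $D$ by $D\times D\times\{1,\dots,m\}$. Let the old symbols act through first coordinates, representing a function value $d$ by $(d,d,1)$. This does not change the forcing of old sentences. Add functions $g_i$ that send elements with first coordinates $d,e$ to $(d,e,i)$.

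For each hole of $A$, with fillers $R_i(x,y,\vec u)$ in the copies, interpret a new predicate $P$ by

$$P(g_i(x,y),\vec u)\leftrightarrow R_i(x,y,\vec u)\qquad(1\le i\le m).$$

These equivalences are expressible by Horn axioms, which we add to $T$. Let $A^*$ be $A$ filled with the atoms $P(z,\vec u)$.

Every element has the form $g_i(x,y)$, so in the model $Qz\,A^*$ is equivalent to the combination of the copies. Over the enlarged theory, its content implies the content of that combination. Putting $Qz\,A^*$ in place of the copies therefore gives a counterexample for the original shape. ∎

**Theorem 8.** *Every safe shape is good.*

**Proof.** If $F$ is safe, so is $\neg\neg\forall F$. Moreover, $F$ is good exactly when $\neg\neg\forall F$ is. So we may assume that every base is a positive $\forall$. Suppose a slice $\sigma$ and an end $E$ violate goodness. We construct a counterexample after copying and pruning.

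*The model.* The worlds of $K$ are the finite words $t$ over $\{1,2\}$ beginning with $11$, ordered by extension. The domain at $t$ is $\{1,\dots,|t|+1\}$, with constants for 1 and 2. An element $x\le|t|$ is *settled*, with *colour* $t_x$. The remaining element is *open*. Interpret:

- $q(x)$: $x$ is settled;
- $a(x,y)$: $x$ is settled and has colour $y$;
- $o(x,y)$: $y\le x$;
- $n(x,y)$: $y>x$;
- $l_1(x,y)$: $y\le x$, or $x$ has colour 1;
- $l_2(x,y)$: $y>x$, and $x$ has colour 2.

Let $g(x)$ be the largest even number at most $\max(x,2)$, and $g'(x)$ the largest odd number at most $x$.

Call a formula *valid* if it is forced throughout $K$ under all assignments. Let $T$ consist of the valid Horn sentences. Since $y>x$ implies that $x$ is settled, $T$ contains the closures of $n(x,y)\land l_i(x,y)\supset a(x,i)$. The sentences

$$S_1=\forall x\forall y\,(o(x,y)\lor n(x,y)),\qquad S_2=\forall x\forall y\,(l_1(x,y)\lor l_2(x,y))$$

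are valid. Put

$$W_1(x)=q(x),\qquad W_2(x)=\exists y\,a(x,y),\qquad W_3(x)=a(x,1)\lor a(x,2).$$

Each is forced when $x$ is settled. Over $T$, $W_3$ implies $W_2$, and $W_2$ implies $W_1$. Over $T,S_1,S_2$, each of $\exists y\,n(x,y)$ and $\exists y\,\neg o(x,y)$ implies $W_3(x)$.

*Targets.* A positive head-free node of rank $r\le2$, or an end of rank $r=3$, can be pruned and filled to be classically equivalent to $W_r(x)$ and unforced whenever $x$ is open:

- For rank 1, put $q(x)$ in a strictly positive hole.
- For rank 2, let a strictly positive $\exists$ bind $y$, and put $a(x,y)$ in one hole below it.
- For rank 3, the end is a disjunction. Put $a(x,1)$ and $a(x,2)$ in one hole on each side.

Other quantifiers are made vacuous, here and below. The result is $W_r(x)$, possibly with double negations before the atoms $a$. It is unforced when $x$ is open because $x$ may still receive either colour. We call it a *target*.

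*Assembling an instance.* In each case below we name some nodes of $\sigma$ as *parts*. These are one or two designated ends and some further exposed nodes. No unrepeated part will contain another part. A repeated node may be named more than once.

Apply Lemma 7 to the topmost $\gamma$-nodes to give each repeated part its own copy. The parts are then disjoint. Since they came from one slice, any two meet at an $\alpha$-node. We select and fill holes in each part and prune away all other holes.

For a designated end, and for the unrepeated parts in its premises, the parameter $x$ is bound by the base of that end. For any other part, it is bound by the first quantifier of the part's copy. A repeated split can *supply* $S_1$ or $S_2$: keep one head on each side, and use both quantifiers of its copy. Its content is then valid by $(*)$.

We shall arrange that $\forall x\,E(x)$ is forced nowhere for each designated end $E$, and that the other parts have valid contents. By $(*)$, the surviving premises of $E$ are then valid. Its base is equivalent in $K$ to $\forall x\,E(x)$, and so has valid content. By $(*)$ again, the root has valid content. Thus the instance is not intuitionistically provable from $T$.

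Classically, the content of the root gives, for each designated end, an $x$ satisfying $\neg E(x)$ and the contents of the unrepeated parts in its premises. It also gives the universal closures of the contents of the remaining parts. We shall check that these contradict $T$, so that the instance is classically provable.

**Case 1: $E$ contains a head, or $E$ contains a $\delta$-node and $\sigma$ has a repeated split.** Applying Lemma 7 to $E$ if it is existential, we may assume $E=A\lor B$, with the head or $\delta$-node in $A$.

In the first situation, fill the head with $a(x,1)$. Keep one hole of $B$, filled with $a(x,1)$ if it is a query and with $a(x,2)$ if it is a head. Then $|E|$ contradicts $T$.

In the second situation we may assume that $E$ is head-free. Let the $\delta$-node bind $y$, and put $l_1(x,y)$ in a query below it. Put $a(x,2)$ in a query of $B$, and let the split supply $S_2$. Classically $E$ is $(\forall y\,l_1(x,y))\lor a(x,2)$, which follows from $T,S_2$.

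In both situations, each of $\neg A$ and $\neg B$ becomes forced when an open $x$ receives a suitable colour. So $E(x)$ is unforced when $x$ is open.

**Case 2: Case 1 does not apply, and (G2) fails.** Take a shortest violating cascade $v_0,\dots,v_k$. If possible, take one whose last node is not a $\delta$-node of weight 3. Let $u_1,\dots,u_k$ be its guards. Let $u_0$ be a delay containing $v_0$, chosen positive if possible.

If $u_0$ is negative and is a split, use the one-term cascade $v_0=u_0$ instead. If $u_0$ is negative and is not a split, then $v_0$ is a $\delta$-node of weight 3 in its head-free consequent.

The parts are $E,u_0,\dots,u_k$. If $v_k$ is a $\delta$-node of weight 3, we also name a repeated split $s$ twice, to supply $S_1$ and $S_2$. By minimality, no earlier $v_i$ has weight 3.

We check that no unrepeated part contains another part. The end $E$ contains no node of positive weight. An unrepeated $u_i$ lies in a premise of $E$. It contains no $v_h$ with $h<i$, by the definition of a cascade. If it contained $v_h$ with $h>i$, then $v_0,\dots,v_{i-1},v_h,\dots,v_k$ would be a shorter violating cascade, since for $i\ge1$ the slice enters only the consequent of $u_i$. If it contained $s$, then $v_0,\dots,v_{i-1},s$ would contradict our choice of cascade.

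Select and fill holes in $v_i$ as follows:

| Node $v_i$ | Fillers | Formula $V_i(x)$ |
|---|---|---|
| head | $q(x)$ | $W_1(x)$ |
| $\delta$-node of weight 2, binding $y$ | $a(x,y)$ in a head | $W_2(x)$ |
| split | $a(x,1)$ in a head on the left, $a(x,2)$ in one on the right | $W_3(x)$ |
| $\delta$-node of weight 3, binding $y$ | $n(x,y)$ in a head, or $o(x,y)$ in a query | $\exists y\,n(x,y)$, or $\exists y\,\neg o(x,y)$ |

The formula $V_i(x)$ is forced when $x$ is settled. If a node containing $v_i$ is pruned to these holes, its content is classically equivalent to $V_i(x)$, and by $(*)$ follows from $V_i(x)$ intuitionistically.

If $u_0$ is positive, its content is a negation that is forced whenever $x$ is settled. Every world has an extension settling $x$, so this content is valid.

If $u_0$ is negative, keep one head in its antecedent, filled with $a(x,1)$. This has already been done if $u_0$ is a split. The antecedent is equivalent to $\neg a(x,1)$ and is unforced when $x$ is open. The implication is forced when $x$ is settled, so it is valid. Its classical content is $a(x,1)\lor V_0(x)$.

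For $i\ge1$, the antecedent of $u_i$ has some rank $r_i\le2$, and we make it a target. Then $u_i$ is valid for the same reason, and classically it says $W_{r_i}(x)\supset V_i(x)$. Finally, make $E$ a target.

Over $T$, the contents of the parts other than $E$ now yield successively $W_{m_0}(x),\dots,W_{m_k}(x)$, where $m_i$ is the weight of $v_i$. Since $m_k$ is at least the rank of $E$, this contradicts $\neg E(x)$.

**Case 3: (G1) and (G2) hold throughout, and (G3) fails.** Then $\sigma$ has a repeated split and two ends $E,E'$. Their bases are positive and have weight 3, so by (G2) neither base is exposed for either end.

The nodes of $\sigma$ in the base of $E$ lie on the path to $E$, in a premise, or in $E$. If the base of $E'$ were among them, it would lie on the path and would equal the base of $E$. Following direct edges within $\sigma$ would then give $E'=E$. By symmetry, the two bases are disjoint.

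Let the split supply $S_1$ and $S_2$. Make $E$ a target with $g(x)$ in place of $x$, and $E'$ a target with $g'(x)$ in place of $x$. Every world has extensions whose open elements have either parity. So neither $\forall x\,E$ nor $\forall x\,E'$ is forced anywhere.

Classically we obtain $b=g(x)$ and $b'=g'(x')$ with $\neg W_3(b)$ and $\neg W_3(b')$. Hence $o(b,b')$ and $o(b',b)$. But $T$ contains the closure of

$$o(g(x),g'(x'))\land o(g'(x'),g(x))\supset\bot .$$

This completes the last case, and with it the proof of Theorem 2. ∎

Theorem 2 can be restated as a restriction on syntax. We use the theorem that a set of finite trees over a finite ranked alphabet is definable in monadic second-order logic exactly when it is *regular*, that is, accepted by a finite tree automaton. The translation is effective [15].

**Theorem 9.** *The safe shapes form an effectively given regular set. They can be recognized in linear time and are generated by a finite system of mutually recursive syntax rules.*

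**Proof.** In a shortest cascade violating (G2) the weights increase strictly, since a node no heavier than its predecessor can be deleted. Only cascades with at most three nodes therefore matter. With this bound, the definition of goodness is a monadic second-order sentence about the syntax tree. ∎

Nadathur's four classes, which are the first four of Orevkov's, consist of good shapes with no cascades at all:

- In three of them positive implications and negations are absent, so delays contain neither heads nor negative $\exists$. Excluding negative $\lor$ or negative $\forall$ then rules out repeated splits. Excluding positive $\forall$ instead leaves one end per slice and no $\delta$-node in a delay.
- In the fourth, negative $\supset,\neg$ and positive $\lor,\exists$ are absent. A slice has at most one end. That end is a hole and is the only delay.

More generally, consider any class of sequents on which the two logics agree and which is closed under replacing occurrences of atoms and adding Horn assumptions. By Theorem 8, each member simplifies to a constant or to an instance of a good shape. This applies, for example, to the sequents treated with Ishihara's classes in [12]. Applied to $\neg C,\Gamma\longrightarrow$, Theorem 2 also determines when assuming the negated goal restores agreement over Horn theories. That question is answered at the level of rules in [9, Theorem 12].

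## 6 Other background theories

The shape $\neg\Box\lor\neg\Box$ is not good, but its counterexamples need an axiom such as $\neg(p\land q)$. The next theorem describes the effect of excluding such axioms.

**Theorem 10.** *A shape is safe over every definite Horn theory if and only if each of its prunings that becomes true when all holes are filled with $\top$ is good.*

**Proof.** Suppose the condition holds, and an instance follows classically from a definite theory. Unless it simplifies to a constant, we may take it to be an instance of a pruning with atomic fillers. The structure in which all atoms are true satisfies the theory, and hence the instance. So the pruning is good, and Theorem 6 applies.

Conversely, suppose a pruning of the stated kind is not good. Theorem 8 gives a counterexample over a Horn theory $T$, and we may take its fillers to be atomic. Replace $\bot$ in $T$ by a new atom $f$, and add $\forall\vec x\,(f\supset P(\vec x))$ for every predicate $P$. The new theory is definite. Each of its classical models either satisfies $T$ or makes all atoms true, so it satisfies the instance. The Kripke countermodel survives with $f$ forced nowhere. ∎

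This accounts for Orevkov's remaining three classes, listed in [2]. They permit positive $\neg$, but no $\supset$, no negative $\neg$ and no positive $\lor$. Each also excludes one of positive $\forall$, negative $\lor$ and negative $\forall$. A pruning of such a sequent that is true under the filling by $\top$ contains no negation, so it belongs to one of the first three classes. Equality is covered because its axioms are definite.

Still more shapes are safe over the empty theory. An example is

$$\forall((\forall\Box)\supset(\Box\lor\Box))\longrightarrow\Box,$$

which fails the condition of Theorem 10. If a pruning keeps the first hole, its instances with atomic fillers are false when all atoms are false. Its other prunings are good.

To treat this setting we use Friedman's extension of Kruskal's theorem [13]; see also [4]. Fix a finite linearly ordered set of labels. A *gap embedding* of finite labelled rooted trees is an injection $f$ that preserves labels and nearest common ancestors and satisfies the following condition: whenever $b$ is a child of $a$, every node strictly between $f(a)$ and $f(b)$ has a label at least that of $b$. Friedman's theorem says that gap embeddability is a well-quasi-order.

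**Theorem 11.** *For any fixed class of theories, the shapes safe over all its members form a regular set. In particular, the shapes on which classical and intuitionistic provability coincide in pure logic can be recognized in linear time.*

**Proof.** Call a node *low* if it is negative and its parent is positive. Label each node by its symbol, its polarity, whether it is the root, and whether it is low. Order the labels with the low ones first.

Suppose $f$ is a gap embedding of $F$ into $F'$. Prune $F'$ to the images of the holes of $F$, and make the quantifiers outside the image vacuous. Let $b$ be a child of $a$ in $F$.

If $b$ is not low, the path from $f(a)$ to $f(b)$ never changes from positive to negative. It therefore has exactly as many reversals as the edge from $a$ to $b$. In particular, consequents are mapped into consequents, and hence antecedents into antecedents. So a reversing edge is always mapped to a path that begins with a reversal. Thus pruning inserts no negation before a node that is not low, and an even number before a low node.

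Up to the order of conjuncts and disjuncts and vacuous quantifiers, the pruned shape is therefore $F$ with double negations inserted before some negative nodes. Each instance $A$ of $F$ yields an instance $A'$ of $F'$ that is classically equivalent to $A$ and satisfies $A'\vdash_I A$. If $A$ is a counterexample over some theory, so is $A'$.

The shapes having a counterexample are thus closed upwards under gap embedding. By Friedman's theorem, they are the shapes into which one of finitely many fixed shapes embeds. This is a monadic second-order condition. ∎

## 7 Conclusion

Over Horn theories, and over definite Horn theories, we have determined all the shapes on which classical and intuitionistic provability coincide. In pure logic, the condition of Theorem 10 is sufficient but not necessary. Theorem 11 shows that an exact finite description exists there too. Finding its forbidden patterns remains open.
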